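\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsfonts,amsthm,amsmath}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\card}{card}
\newcommand{\Nn}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Al}{\mathbb A}

\newtheorem{thm}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A Sharp Coloring Theorem for Aperiodic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every infinite word $x$ which is not ultimately periodic there is a $2$-coloring of the finite words under which no suffix of $x$ has a factorization $u_1u_2u_3\cdots$ with all the words $u_j$ and $u_iu_j$, $i<j$, of one color. Ivan, Leader and Zamboni obtained this conclusion with a large number of colors and with products of arbitrarily many factors. Neither two colors nor two factors can be reduced to one. The result remains true when gaps are allowed between the factors, provided that they are bounded by a function prescribed in advance.
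\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper is about detecting the periodicity of an infinite word $x\in\Al^\omega$ by coloring the set $\Al^+$ of finite non-empty words. T.~C.~Brown and L.~Q.~Zamboni asked whether every non-periodic $x$ admits a finite coloring under which no factorization $x=u_1u_2u_3\cdots$ is monochromatic. De Luca, Pribavkina and Zamboni \cite{DPZ} gave a positive answer for several classes of words, among them the Sturmian words, with three colors. Wojcik and Zamboni \cite{WZ} then settled the problem for all non-periodic words, with two colors.

These colorings give no control over the suffixes of $x$. By Ramsey's theorem, under any finite coloring some suffix of $x$ has a factorization in which all products of consecutive factors have the same color (see \cite{DZ,DPZ}; for single factors this is due to Sch\"utzenberger). One is thus led to products of factors which are not consecutive. A sequence $(u_j)_{j\geq1}$ in $\Al^+$ is \emph{super-monochromatic} if all the words $u_{j_1}\cdots u_{j_r}$, with $r\geq 1$ and $j_1<\cdots<j_r$, have the same color. If $x$ is ultimately periodic, Hindman's theorem \cite{Hi} provides a super-monochromatic factorization of a suffix of $x$. Now let $x$ be \emph{aperiodic}, i.e., not ultimately periodic. Wojcik \cite{Wo} showed that such factorizations can be avoided with two colors for the Zimin and period-doubling words, and with three colors for words without arbitrarily long squares. Ivan, Leader and Zamboni \cite{ILZ} proved that they can be avoided for every aperiodic word. Their coloring is a product of many auxiliary colorings, and their proof uses products of unboundedly many factors. Two questions remain, the second of which is raised at the end of \cite{ILZ}.

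\begin{question}\label{q:one}
How many colors, and products of how many factors, are needed to distinguish aperiodic words from ultimately periodic ones?
\end{question}

\begin{question}\label{q:two}
Does a suitable coloring still exist if the factors may be separated in $x$ by bounded gaps?
\end{question}

We answer both. Call $(u_j)_{j\geq 1}$ \emph{pair-monochromatic} if all the words $u_j$, $j\geq1$, and $u_iu_j$, $i<j$, have the same color. For $x=x_0x_1x_2\cdots$ write $x[m,n)=x_m\cdots x_{n-1}$. Given $F:\Nn\rightarrow\Nn$, an \emph{$F$-chain} in $x$ is a sequence of non-empty factors $u_j=x[m_j,n_j)$ such that
\[n_j\leq m_{j+1}\leq F(n_j)\quad\mbox{for all sufficiently large } j.\]
Every factorization of a suffix of $x$, with or without bounded gaps, is an $F$-chain for $F(n)=2n$.

\begin{thm}\label{main}
Let $x$ be an aperiodic word over a finite or infinite alphabet $\Al$, and let $F:\Nn\rightarrow\Nn$ be any function. There is a $2$-coloring of $\Al^+$ under which no $F$-chain in $x$ is pair-monochromatic.
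\end{thm}

The number of colors is clearly optimal, and so is the number of factors, by the consequence of Ramsey's theorem quoted above. The gaps cannot be left unrestricted either (Remark~\ref{rem:sharp}).

Our coloring has two parts. Most words are colored according to their length. This part forces a pair-monochromatic chain to contain, frequently, a factor $u_j$ which is extremely long compared with its position in $x$. For such a factor, the words $u_j$ and $u_iu_j$ determine where $u_j$ ends in $x$. The second part of the coloring uses this to compare the letters preceding the two endpoints of $u_j$.

Coloring a factor by its position in $x$, and showing that the earlier terms of a monochromatic sequence are suffixes of the later ones, are ideas taken from \cite{DZ,Wo,ILZ}. We do not use the theorem on alternating sums on which \cite{ILZ} rests. Colorings of the integers which force monochromatic configurations to be sparse go back to Erd\H{o}s and Galvin \cite{EG}; for sumsets, see Hern\'andez and Hetzel \cite{HH}. The version needed here is proved from the Lov\'asz local lemma.

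Section~\ref{sec:prel} collects some facts on periods. The coloring of lengths is built in Section~\ref{sec:int} and the coloring of words in Section~\ref{sec:col}. Section~\ref{sec:early} produces the long factors. Section~\ref{sec:echo} contains the proof of Theorem~\ref{main} and its consequences.

\section{Preliminaries}\label{sec:prel}

It is enough to prove Theorem~\ref{main} for binary words. Indeed, some map $\varphi:\Al\rightarrow\{0,1\}$, applied letter by letter, sends $x$ to an aperiodic word. If finitely many letters occur in $x$, the indicator function of one of them will do. Otherwise there are uncountably many words $\varphi(x)$, of which only countably many are ultimately periodic. If a coloring $c$ works for $\varphi(x)$, then $c\circ\varphi$ works for $x$.

From now on we fix an aperiodic word $x\in\{0,1\}^\omega$ and a function $F$. Enlarging $F$, we assume that it is non-decreasing and that $F(n)\geq n$. Colors are elements of $\Zz/2\Zz$.

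An integer $p\geq1$ is a \emph{period} of a word $z$ if any two letters of $z$ at distance $p$ are equal; in particular every $p\geq|z|$ is a period. The least period is denoted $\per(z)$. It does not increase when we pass to a factor. Put $P_n=x[0,n)$, and let $\pi(A,B)$ be the least period of the longest common suffix of $P_A$ and $P_B$.

\begin{lemma}\label{lem:pi}
For all non-negative arguments the following hold.
\begin{enumerate}
\item[(i)] If $A\neq A'$, then $\min\{\pi(A,B),\pi(A',B)\}\leq|A-A'|$.
\item[(ii)] If $\delta\neq0$, then $\min\{\pi(A,B+\delta),\pi(A+\delta,B)\}\leq2|\delta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The shorter of the two common suffixes is a suffix of both $P_A$ and $P_{A'}$, so it has period $|A-A'|$.

(ii) Replacing $(A,B,\delta)$ by $(A+\delta,B+\delta,-\delta)$ if necessary, assume $\delta>0$. Let $\ell$ and $\ell'$ be the lengths of the two common suffixes, in the order listed. Exchanging $A$ and $B$ if necessary, assume $\ell\leq\ell'$. For $2\delta<k\leq\ell$ we have $x_{A-k}=x_{B+\delta-k}=x_{A+2\delta-k}$. Hence the first suffix has period $2\delta$.
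\end{proof}

\begin{lemma}\label{lem:squares}
Suppose that $uv=ss$ and $u'v=s's'$, where $|u|<|u'|\leq h\leq|v|$. Then $s$ and $s'$ have a common suffix of length at least $|s'|-h$ with a period at most $h$.
\end{lemma}

\begin{proof}
Write $v=v_1\cdots v_n$ and $d=|s'|-|s|$, so that $1\leq d\leq h$. Since $v$ has periods $|s|$ and $|s'|$, we have $v_i=v_{i-|s'|}=v_{i-d}$ for $|s'|<i\leq n$. Thus $v_{|s|+1}\cdots v_n$ has period $d$. Its length is $|s|-|u|=|s'|-(|u|+|u'|)/2$, so it is a suffix of the required kind.
\end{proof}

Put $L_0=100$. Choose $L_1,L_2,\ldots$ successively, divisible by $4$ and so large that:
\begin{enumerate}
\item[(L1)] $L_{k+1}\geq L_k^2$;
\item[(L2)] $\per(x[10L_k,L_{k+1}/4))>10L_k$;
\item[(L3)] $L_{k+1}$ is at least the value at $L_k$ of the $2^{L_k}$-th iterate of the map $n\mapsto F(n+L_k)$.
\end{enumerate}
Condition (L2) can be met because $x$ is aperiodic. For $k\geq1$ and $L_k\leq B<L_{k+1}$ put $\lambda(B)=L_{k-1}$. The function $\lambda$ is non-decreasing and unbounded, and $\lambda(B)\leq B/100$. We say that a word $v$ is \emph{$B$-aligned} if $|v|\leq B$ and $x[2\lambda(B),B)$ is a suffix of $v$.

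\begin{lemma}\label{lem:rigid}
Let $B\geq L_1$.
\begin{enumerate}
\item[(i)] If $a\leq10\lambda(B)$ and $a'\geq B/4$, then $\per(x[a,a'))>10\lambda(B)$.
\item[(ii)] A word of length at least $B/4$ has at most one occurrence in $x$ starting at a position at most $10\lambda(B)$.
\item[(iii)] A $B$-aligned word is not $B'$-aligned for any $B'\neq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from (L2). If $y$ occurs at positions $p<q$, then $x[p,q+|y|)$ has period $q-p$, so (i) implies (ii). For (iii), suppose that $v$ is both $B$-aligned and $B'$-aligned with $B'<B$, and put $\lambda=\lambda(B)\geq\lambda(B')$. Then $B'\geq|v|\geq B-2\lambda$. The suffix of $v$ of length $B-4\lambda$ therefore occurs at positions $4\lambda$ and $4\lambda-(B-B')$, contrary to (ii).
\end{proof}

\section{A coloring of the integers}\label{sec:int}

Let $\nu(n)$ be the exponent of the largest power of $2$ dividing $n$.

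\begin{definition}
A finite set $H$ of positive integers is \emph{good} if there are $K\geq1$ with $2^K\leq\max H$ and a residue class $C$ modulo $2^K$ such that $\card(H\setminus C)=50$ and $q=\card(H\cap C)$ satisfies $q\geq50$ and $Kq(2/3)^q\leq1/100$.
\end{definition}

Every infinite set of positive integers has a good subset. To see this, choose $K$ so that some $51$ of its elements are distinct modulo $2^K$, and choose a class $C$ containing infinitely many of its elements. Then take $50$ elements outside $C$ and sufficiently many inside $C$.

We use the local lemma in the following form \cite[Lemma 5.1.1]{AS}. Consider finitely many events, each determined by some of a family of independent random variables. Suppose that there are numbers $\xi(E)\in[0,1)$ with $\Pr(E)\leq\xi(E)\prod(1-\xi(E'))$, where $E'$ runs over the other events sharing a variable with $E$. Then with positive probability none of the events occurs.

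\begin{lemma}\label{lem:LLL}
Suppose that to each $k\geq2$ are assigned at most two good sets, with elements at most $L_{k-2}$. There is a $2$-coloring $D$ of the positive integers such that $D(2n)=D(n)+1$ for all $n$, and $D$ takes each value at least three times on $n+H$ whenever $L_k\leq n<L_{k+1}$ and $H$ is assigned to $k$.
\end{lemma}

\begin{proof}
Take independent uniform random bits $X_o$, for $o$ odd, and put $D(2^so)=s+X_o$. Let $H$, with parameters $K,C,q$, be assigned to $k$, and let $L_k\leq n<L_{k+1}$. Put $H(n)=H\setminus C$ if $-n\in C$, and $H(n)=H\cap C$ otherwise. In both cases $\nu(n+a)<K$ for $a\in H(n)$. In the first case, moreover, $\nu(n+a)$ depends only on $a$ and $C$.

Let $E_{n,H}$ be the event that $D$ takes some value fewer than three times on $n+H(n)$, and let $N=\card(H(n))\geq50$. The elements of $n+H(n)$ have ratios less than $2$, so their odd parts are distinct. Hence $E_{n,H}$ is determined by $N$ variables, and
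\[\Pr(E_{n,H})=(N^2+N+2)2^{-N}\leq 2N^22^{-N}\leq(3/5)^N.\]
Put $\xi(E_{n,H})=(2/3)^N$.

Fix $o$. For given $H$, the variable $X_o$ is involved in at most $50$ events of the first kind and at most $Kq$ of the second, since $n=2^{\nu(n+a)}o-a$ for some $a\in H(n)$. If it is involved in an event arising from $k$, then $L_{k-1}\leq L_k/L_{k-2}\leq o<L_{k+2}$, which leaves at most three values of $k$. So the sum of $\xi$ over the events involving $X_o$ is at most
\[6\bigl(50(2/3)^{50}+1/100\bigr)<1/10.\]
Consequently, for an event $E$ with $N$ variables, $\xi(E)\prod(1-\xi(E'))\geq(2/3)^N(9/10)^N=(3/5)^N$. By the local lemma any finite number of the events can be avoided. By compactness all of them can.
\end{proof}

We now choose the sets. Enumerate the good sets as $\Gamma_0,\Gamma_1,\ldots$, and for $b\geq1$ put $H_b=\Gamma_{\nu(b)}$ and $h_b=\max H_b$. We define integers $2\leq k_1<k_2<\cdots$ with
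\begin{equation}\label{eq:hb}
h_b\leq L_{k_b-2}.
\end{equation}
We write $\Lambda_b=L_{k_b}$ and call the interval $[\Lambda_b,\Lambda_{b+1})$ \emph{block $b$}.

Start with any $k_1\geq 2$ satisfying \eqref{eq:hb}, and suppose that $k_b$ has been chosen. A \emph{$b$-ladder} is a finite or infinite sequence of integers $a_0,a_1,\ldots$ with
\[L_{k_b+3r}\leq a_r<L_{k_b+3r+2}.\]
Any two of its terms differ by more than $\Lambda_b$. Every infinite $b$-ladder contains a good set. By K\"onig's lemma there is therefore an $R_b$ such that every $b$-ladder $a_0,\ldots,a_{R_b}$ contains a good set. Let $\mathcal H_b$ be the finite family of all good sets arising in this way. Attach to each $H'\in\mathcal H_b$ an integer $k(H')\geq k_b+3R_b+4$, so that these integers differ pairwise by at least $2$. Note that $\max H'\leq L_{k(H')-2}$. Finally choose $k_{b+1}$ satisfying \eqref{eq:hb} and with $k_{b+1}\geq k(H')+3$ for all $H'\in\mathcal H_b$.

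Assign $H_b$ to every $k$ with $k_b\leq k<k_{b+1}$, and assign $H'\in\mathcal H_b$ to $k(H')$ and $k(H')+1$. Lemma~\ref{lem:LLL} gives the following.

\begin{corollary}\label{cor:D}
There is a $2$-coloring $D$ with $D(2n)=D(n)+1$ which takes each value at least three times
\begin{enumerate}
\item[(i)] on $n+H_b$, for every $n$ in block $b$;
\item[(ii)] on $n+H'$, for every $H'\in\mathcal H_b$ and $L_{k(H')}\leq n<L_{k(H')+2}$.
\end{enumerate}
\end{corollary}

We fix such a $D$. Let $\eta(n)$ be the number of $b$ with $\Lambda_b\leq n$. The function $\eta$ is non-decreasing and unbounded, and $\eta(n+1)\leq\eta(n)+1$.

\section{A coloring of words}\label{sec:col}

\begin{definition}
A pair $(A,B)$ with $B\geq\Lambda_1$ and $0\leq A\leq\lambda(B)$ is an \emph{echo} if $\pi(A,B)>2\eta(A)$. In this case $x[A,B)$ is called an \emph{echo word}.
\end{definition}

By Lemma~\ref{lem:pi}(i), echoes with the same endpoint are far apart:
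\begin{equation}\label{eq:sep}
\mbox{if $(A,B)$ and $(A',B)$ are echoes and $A<A'$, then } A'-A>2\eta(A).
\end{equation}

For $B$ in block $b$ put $h(B)=h_b$ and $G_b=\lambda(\Lambda_b)/2$. Define $G(B)=G_b$ if there is no echo $(A,B)$ with $G_b-h_b<A\leq G_b+h_b$, and $G(B)=G_b+2h_b$ otherwise. From \eqref{eq:hb} and (L1) we obtain
\begin{equation}\label{eq:G}
L_{k_b-2}\leq G(B)-h(B)\quad\mbox{and}\quad G(B)+h(B)\leq\lambda(\Lambda_b)\leq\lambda(B).
\end{equation}
If $\eta(G_b-h_b)\geq2h_b$, then by \eqref{eq:sep} at most one echo $(A,B)$ has $G_b-h_b<A\leq G_b+3h_b$. In that case
\begin{equation}\label{eq:free}
\mbox{no echo $(A,B)$ has } G(B)-h_b<A\leq G(B)+h_b.
\end{equation}

\begin{definition}
Let $B\geq\Lambda_1$. A word $z$ is \emph{$B$-special} if it ends with $x[\lambda(B),B)$ and $0\leq B-|z|\leq G(B)$. It is \emph{special} if it is $B$-special for some $B$. A $B$-special word $z$ \emph{splits at $A$} if $z=t\,x[A,B)$, where $(A,B)$ is an echo, $t$ is an echo word, and $|t|\leq\eta(B-|z|)$.
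\end{definition}

A special word need not be a factor of $x$, and the term is unrelated to left and right special factors. A $B$-special word is $B$-aligned, so it determines $B$.

\begin{lemma}\label{lem:onesquare}
For each $B$, at most one $B$-special word is a square.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda(B)$ and $v=x[\lambda,B)$. Let $tv=ss$ and $t'v=s's'$ be $B$-special, so that $|t|,|t'|\leq\lambda$. If $|t|=|t'|$, then $s$ and $s'$ are suffixes of $v$ of the same length, and $s=s'$. Otherwise, by Lemma~\ref{lem:squares}, deleting the first $\lambda$ letters of $s$ leaves a word with a period at most $\lambda$. As $s$ is the first half of $tv$, this word is $x[a+\lambda,(a+B)/2)$, where $a=B-|tv|\leq\lambda$. This contradicts Lemma~\ref{lem:rigid}(i).
\end{proof}

Let $z$ be $B$-special and put $a=B-|z|$. We define $\rho(z)$ by the first of the following rules which applies.
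\begin{enumerate}
\item[(R1)] If $z=x[a,B)$ and $(a,B)$ is an echo, then $\rho(z)=1$.
\item[(R2)] If $z=x[a,B)$, or $z$ splits, or $a>G(B)-h(B)$, then $\rho(z)=0$.
\item[(R3)] Otherwise $\rho(z)=1$.
\end{enumerate}
The coloring $c$ of $\{0,1\}^+$ is now defined by induction on the length:
\[c(z)=\begin{cases}
\rho(z)+\psi(B), & \text{if $z$ is $B$-special};\\
c(s)+1, & \text{if $z=ss$ and $z$ is not special};\\
D(|z|), & \text{otherwise}.
\end{cases}\]
Here $\psi(B)=c(s)+1+\rho(ss)$ if there is a $B$-special square $ss$, and $\psi(B)=0$ if there is none. This is unambiguous by Lemma~\ref{lem:onesquare}. It is not circular, since $|s|\leq B/2$ and so $s$ is shorter than every $B$-special word. The coloring has the following properties.
\begin{enumerate}
\item[(C1)] $c(ss)\neq c(s)$ for every non-empty word $s$.
\item[(C2)] Two $B$-special words have the same color if and only if they have the same value of $\rho$.
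\item[(C3)] If $c(z)\neq D(|z|)$, then $z=y^{2^e}$ with $y$ special and $e\geq0$.
\end{enumerate}
The first two are immediate, and the third follows by induction from $D(2n)=D(n)+1$.

\begin{lemma}\label{lem:test}
Let $k\geq2$ and $|v|\geq L_k$. Let $U$ be a set of words whose lengths are distinct and at most $L_{k-2}$. Suppose that $c$ is constant on $Uv$, while $D$ takes each value at least three times on the lengths of the words of $Uv$. Then $v$ is $B$-aligned for some $B$, and at least two words of $Uv$ are $B$-special.
\end{lemma}

\begin{proof}
By (C3), at least three words of $Uv$ have the form $y^{2^e}$ with $y$ special. We claim that at most one of them has $e\geq1$.

Suppose that $uv=y^{2^e}$ and $u'v=(y')^{2^{e'}}$, with $u\neq u'$, $e,e'\geq1$, and $y,y'$ special. Put $h=L_{k-2}$. Both words are squares, and $y$ is a suffix of the second half of $uv$. By Lemma~\ref{lem:squares}, deleting the first $h$ letters of $y$ leaves a word with a period at most $h$. Let $y$ be $B'$-special. If $B'\geq L_{k-1}$, then $h\leq\lambda(B')$, so $x[2\lambda(B'),B')$ has a period at most $\lambda(B')$, contrary to Lemma~\ref{lem:rigid}(i). Hence $|y|\leq B'<L_{k-1}$, and $2^e>L_k/L_{k-1}>h$. Likewise $2^{e'}>h$. But $2^{\min\{e,e'\}}$ divides $|u|-|u'|$, which is non-zero and at most $h$ in absolute value. This proves the claim.

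So at least two words of $Uv$ are special. If $uv$ is $B$-special, then $B\geq L_k$, whence $|u|\leq\lambda(B)$ and $v$ is $B$-aligned. By Lemma~\ref{lem:rigid}(iii), $B$ does not depend on $u$.
\end{proof}

\section{Early factors}\label{sec:early}

From now until the end of the proof of Theorem~\ref{main}, we suppose that $u_j=x[m_j,n_j)$, $j\geq1$, is an $F$-chain which is pair-monochromatic under $c$. Discarding finitely many terms, we assume that $n_j\leq m_{j+1}\leq F(n_j)$ for all $j$.

By (C1) the words $u_j$ are distinct, so $|u_j|\rightarrow\infty$. Let $j(k)$ be the least $j$ with $|u_j|\geq L_k$. Then $j(k)\leq2^{L_k}$, and (L3) gives
\begin{equation}\label{eq:growth}
m_{j(k)}\leq L_{k+1}\quad\mbox{whenever } L_k\geq m_1.
\end{equation}
Fix $j_0$ and a set $U\subseteq\{u_1,\ldots,u_{j_0}\}$ of words whose lengths are distinct and form a good set $H$. Put $h=\max H$. We call block $b$ an \emph{$H$-block} if $H_b=H$.

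\begin{definition}
An index $j>j_0$ with $B=n_j\geq\Lambda_1$ is \emph{early} if either $m_j\leq G(B)-h(B)$, or $B$ lies in an $H$-block and $m_j\leq G(B)+h$. The set of early indices is denoted $J$.
\end{definition}

By \eqref{eq:G}, every $j\in J$ satisfies $m_j\leq\lambda(n_j)$.

\begin{proposition}\label{prop:early}
For every sufficiently large $b$ with $H_b=H$ there is $j\in J$ such that $m_j<\Lambda_{b+1}$ and $n_j\geq\Lambda_b$. In particular $J$ is infinite.
\end{proposition}

\begin{proof}
Let $b$ be so large that $\Lambda_b\geq m_1$ and $j(k_b)>j_0$, and suppose that there is no such index. We first show that
\begin{equation}\label{eq:dense}
L_k\leq|u_{j(k)}|<L_{k+2}\quad\mbox{for } k_b\leq k\leq k_{b+1}-3.
\end{equation}
Put $j=j(k)$. We have $n_j\geq\Lambda_b$, and $m_j\leq L_{k+1}\leq L_{k_{b+1}-2}$ by \eqref{eq:growth}. Hence $j\notin J$. If $n_j$ were in a block after block $b$, the first inequality of \eqref{eq:G} would make $j$ early. So both $n_j$ and $|u_j|$ lie in block $b$.

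By \eqref{eq:hb} and Corollary~\ref{cor:D}(i), Lemma~\ref{lem:test} applies to $U$ and $v=u_j$, with $k_b$ in place of $k$. Thus $u_j$ is $B$-aligned for some $B$, and $uu_j$ is $B$-special for some $u\in U$. Suppose that $|u_j|\geq L_{k+2}$. Then $m_j\leq L_{k+1}\leq\lambda(n_j)$, so $u_j$ is also $n_j$-aligned, and $B=n_j$. It follows that
\[m_j=B-|uu_j|+|u|\leq G(B)+h,\]
so $j\in J$. This contradiction proves \eqref{eq:dense}.

By \eqref{eq:dense}, the lengths of the words $u_{j(k_b+3r)}$, $0\leq r\leq R_b$, form a $b$-ladder. Hence there is a set $U'$ of these words whose lengths form a set $H'\in\mathcal H_b$. Put $k=k(H')$ and $v=u_{j(k)}$. The words of $U'$ precede $v$ in the chain, so $c$ is constant on $U'v$. By \eqref{eq:dense} and Corollary~\ref{cor:D}(ii), Lemma~\ref{lem:test} applies. So $v$ is $B$-aligned for some $B$, and two words of $U'v$ are $B$-special. We have
\[\Lambda_b\leq|v|\leq B\leq2|v|<L_{k+3}\leq\Lambda_{b+1},\]
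so $B$ lies in block $b$. The lengths of the two words therefore differ by at most $G(B)<\Lambda_b$. This is impossible for two terms of a $b$-ladder.
\end{proof}

\begin{corollary}\label{cor:freq}
For every sufficiently large $j$ there is $i\in J$ with $i<j$ and $\lambda(n_i)\geq\eta(m_j)$.
\end{corollary}

\begin{proof}
Put $\beta=\eta(m_j)$. The indices of the $H$-blocks form an infinite arithmetic progression, so for large $j$ one of them satisfies $\beta/2\leq b<\beta$. Let $i\in J$ be given by Proposition~\ref{prop:early}. Then $m_i<\Lambda_{b+1}\leq m_j$, so $i<j$. Moreover $\lambda(n_i)\geq L_{k_b-1}\geq L_b\geq2b\geq\beta$.
\end{proof}

The next lemma records what the rules (R1)--(R3) say about an early index.

\begin{lemma}\label{lem:family}
Let $j\in J$ be sufficiently large and put $B=n_j$. If $i<j$ and $|u_i|\geq2h$, then $u_iu_j$ is $B$-special and $B-|u_iu_j|\leq G(B)-h(B)$. Moreover $\rho(u_iu_j)=1$ if $(m_j,n_j)$ is an echo, and $\rho(u_iu_j)=0$ otherwise.
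\end{lemma}

\begin{proof}
Since $m_j\leq\lambda(B)$, the word $u_j$ ends with $x[\lambda(B),B)$. For $i<j$ we have $B-|u_iu_j|=m_j-|u_i|\geq0$. If $|u_i|\geq2h$, this number is at most $G(B)-h(B)$ by the definition of $J$. This gives the first assertion.

By (C2), it remains to find one $B$-special word among $u_j,u_1u_j,\ldots,u_{j-1}u_j$ with the stated value of $\rho$. If $m_j\leq G(B)$, take $u_j$. Otherwise $B$ lies in an $H$-block and $G(B)<m_j\leq G(B)+h$. As $j$ is large, \eqref{eq:free} holds, so $(m_j,n_j)$ is not an echo. Let $u\in U$ have length $h$. Then $a=B-|uu_j|$ satisfies $G(B)-h<a\leq G(B)$. Thus $uu_j$ is $B$-special, $(a,B)$ is not an echo by \eqref{eq:free}, and $\rho(uu_j)=0$ by (R2).
\end{proof}

\section{Echoes}\label{sec:echo}

We shall reach a contradiction by showing that the pairs $(m_j,n_j)$, for large $j\in J$, can neither be echoes nor fail to be echoes.

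\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:noecho}
Only finitely many of the pairs $(m_j,n_j)$, $j\in J$, are echoes.
\end{lemma}

\begin{proof}
Suppose otherwise. Fix $i\in J$ such that $(m_i,n_i)$ is an echo and $|u_i|\geq2h$. Take $j\in J$ such that $(m_j,n_j)$ is an echo, so large that Lemma~\ref{lem:family} applies and that $a=m_j-|u_i|$ satisfies $\eta(a)\geq|u_i|$. By \eqref{eq:sep}, the pair $(a,n_j)$ is not an echo. The $n_j$-special word $u_iu_j$ splits at $m_j$, with $t=u_i$. So $\rho(u_iu_j)=0$ by (R2), contrary to Lemma~\ref{lem:family}.
\end{proof}

Combining Lemmas~\ref{lem:family} and~\ref{lem:noecho} with the rules defining $\rho$, we obtain:

\begin{corollary}\label{cor:dich}
Let $j\in J$ be sufficiently large. If $i<j$ and $|u_i|\geq2h$, then $u_i$ is a suffix of $P_{m_j}$ or $u_iu_j$ splits.
\end{corollary}

\begin{lemma}\label{lem:suffix}
There is a left-infinite word $w$ such that $u_i$ is a suffix of $w$ for all but finitely many $i\in J$.
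\end{lemma}

\begin{proof}
By compactness there are an infinite set $J'\subseteq J$ and a left-infinite word $w$ such that each finite suffix of $w$ is a suffix of $P_{m_j}$ for all large $j\in J'$. Let $I$ be the set of $i\in J$ such that $|u_i|\geq2h$ and $u_i$ is not a suffix of $w$. Suppose that $I$ is infinite. By Corollary~\ref{cor:dich}, for each $i\in I$ the word $u_iu_j$ splits for all large $j\in J'$.

We first check that the position of the splitting does not depend on $i$. Fix $i,i'\in I$ and put $\ell=\max\{|u_i|,|u_{i'}|\}$. If $u_iu_j$ or $u_{i'}u_j$ splits at $A$, then $m_j-\ell<A\leq m_j+\eta(m_j)$. For large $j$, two such positions $A<A'$ would satisfy
\[A'-A\leq\eta(m_j)+\ell\leq\eta(A)+2\ell\leq2\eta(A),\]
contrary to \eqref{eq:sep}.

Fix $i_0\in I$, and for large $j\in J'$ let $m_j+\delta_j$ be a position at which $u_{i_0}u_j$ splits. Then $(m_j+\delta_j,n_j)$ is an echo and $\delta_j>-|u_{i_0}|$. By Lemma~\ref{lem:noecho}, $\delta_j\neq0$ for large $j$. By the previous paragraph, for each $i\in I$ and all large $j\in J'$, the prefix $t_{ij}$ of $u_iu_j$ of length $|u_i|+\delta_j$ is an echo word. Passing to an infinite subset of $J'$, we may assume that $\delta_j$ tends to infinity or is constant.

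\vspace{2mm}
\noindent Case 1. $\delta_j\rightarrow\infty$ along $J'$.

Choose $i,i',i''\in I$ with $|u_i|<|u_{i'}|<|u_{i''}|$ and $\eta(|u_{i''}|-|u_{i'}|)\geq|u_{i'}|$. Let $j\in J'$ be large and put $s=x[m_j,m_j+\delta_j)$. Then
\[u_is=x[\alpha,\beta),\qquad u_{i'}s=x[\alpha',\beta'),\qquad u_{i''}s=x[\alpha'',\beta'')\]
for three echoes $(\alpha,\beta)$, $(\alpha',\beta')$, $(\alpha'',\beta'')$. Since $\beta\geq\delta_j$ is large, $\alpha+|u_i|\leq2\lambda(\beta)$, so $s$ is $\beta$-aligned. In the same way it is $\beta'$-aligned and $\beta''$-aligned, whence $\beta=\beta'=\beta''$. Thus $\alpha'\geq|u_{i''}|-|u_{i'}|$ and
\[0<\alpha-\alpha'=|u_{i'}|-|u_i|\leq\eta(\alpha'),\]
contrary to \eqref{eq:sep}.

\vspace{2mm}
\noindent Case 2. $\delta_j=\delta\neq0$ for all $j\in J'$.

Let $i\in I$ be large. Choose $j$ such that $t_{ij}=x[\alpha,\beta)$ for an echo $(\alpha,\beta)$, and put $B=\max\{\beta,n_i\}$. The words $t_{ij}$ and $u_i$ have a common prefix of length at least $|u_i|-|\delta|$. This is at least $B/4$, because $|t_{ij}|\geq0.99\beta$ and $|u_i|\geq0.99n_i$. The prefix occurs at positions $\alpha$ and $m_i$, both at most $\lambda(B)$. By Lemma~\ref{lem:rigid}(ii), $\alpha=m_i$, and so $\beta=n_i+\delta$. Therefore
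\[\pi(m_i,n_i+\delta)\rightarrow\infty\mbox{ along } I,\qquad \pi(m_j+\delta,n_j)\rightarrow\infty\mbox{ along } J'.\]
By Lemma~\ref{lem:pi}(ii), the set $I\cap J'$ is finite. That is, $u_j$ is a suffix of $w$ for all large $j\in J'$.

Fix a large $i\in J'$. For all large $j\in J'$, the word $u_i$ is a suffix of $P_{m_j}$, and also of $u_j$, hence of $P_{n_j}$. So $\pi(m_j,n_j)\geq\per(u_i)>10\lambda(n_i)$ by Lemma~\ref{lem:rigid}(i). As $i$ is arbitrarily large, $\pi(m_j,n_j)\rightarrow\infty$ along $J'$. Since $\pi(m_j+\delta,n_j)\rightarrow\infty$ as well, this contradicts Lemma~\ref{lem:pi}(i).

\vspace{2mm}
Hence $I$ is finite, and the lemma follows.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $j\in J$ be large. By Corollary~\ref{cor:freq} there is $i\in J$ with $i<j$ and $\lambda(n_i)\geq\eta(m_j)$; in particular $i$ is also large. Put $y=x[2\lambda(n_i),n_i)$. This word is obtained from $u_i$ by deleting at least $\lambda(n_i)\geq\eta(m_j)$ initial letters.

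We claim that $y$ is a suffix of $P_{m_j}$. This is clear if $u_i$ is. Otherwise, by Corollary~\ref{cor:dich}, we have $u_iu_j=t\,x[A,n_j)$ with $|t|\leq\eta(m_j)$. Then $yu_j$ is a suffix of $x[A,n_j)$, and the claim follows.

By Lemma~\ref{lem:suffix}, both $u_i$ and $u_j$ are suffixes of $w$. As $|u_i|\leq m_j<|u_j|$, the word $u_i$ is a suffix of $u_j$, so $y$ is a suffix of $P_{n_j}$ too. Lemma~\ref{lem:rigid}(i) now gives
\[\pi(m_j,n_j)\geq\per(y)>10\lambda(n_i)>2\eta(m_j).\]
Thus $(m_j,n_j)$ is an echo for every large $j\in J$. Since $J$ is infinite, this contradicts Lemma~\ref{lem:noecho}. So no $F$-chain in $x$ is pair-monochromatic under $c$.
\end{proof}

We obtain the answers to Questions~\ref{q:one} and~\ref{q:two} in the form of a characterization.

\begin{corollary}\label{cor:char}
For an infinite word $x$ over any alphabet $\Al$, the following are equivalent.
\begin{enumerate}
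\item[(i)] $x$ is ultimately periodic.
\item[(ii)] For every finite coloring of $\Al^+$, some suffix of $x$ has a super-monochromatic factorization.
\item[(iii)] For every $2$-coloring of $\Al^+$, some suffix of $x$ has a pair-monochromatic factorization.
\item[(iv)] For every $2$-coloring of $\Al^+$, one can write $x=g_0u_1g_1u_2g_2\cdots$ with $\sup_j|g_j|<\infty$ and $(u_j)$ pair-monochromatic.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is known \cite{DZ,Wo}. If $v^\omega$ is a suffix of $x$, give each integer $n\geq1$ the color of $v^n$. By Hindman's theorem there is a sequence $(a_j)$ all of whose finite sums have the same color, and we take $u_j=v^{a_j}$. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial. Finally (iv)$\Rightarrow$(i) is Theorem~\ref{main} with $F(n)=2n$.
\end{proof}

\begin{remark}\label{rem:sharp}
Some bound on the gaps is necessary in Theorem~\ref{main}. Let $x$ be recurrent and fix any finite coloring. By a result of Van Th\'e and Zamboni (see \cite{Wo,ILZ}), there is a super-monochromatic sequence of factors of $x$. By recurrence, its terms have disjoint occurrences in $x$ in the given order.

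The single factors cannot be omitted from the theorem either. If a letter $a$ occurs in $x$ with bounded gaps, then $u_j=a$ is an $F$-chain for $F(n)=2n$, and every product $u_iu_j$ equals $aa$. We do not know whether they can be omitted for factorizations without gaps, as in Corollary~\ref{cor:char}(iii).
\end{remark}

\begin{remark}
The product of our coloring with that of \cite{WZ} is a $4$-coloring under which $x$ has no monochromatic factorization and no pair-monochromatic $F$-chain. In general a single $2$-coloring cannot have both properties. Let $x$ be Sturmian, and suppose that it has no monochromatic factorization under some $2$-coloring. Then some suffix of $x$ has no prefix of color $0$. Like every Sturmian word, this suffix begins with a square $uu$ \cite{ADQZ}, so $u$ and $uu$ both have color $1$. As $u$ occurs in $x$ with bounded gaps, $u_j=u$ is a pair-monochromatic $F$-chain for $F(n)=2n$.
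\end{remark}

\end{document}
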